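\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scalar}[1]{\langle #1\rangle}

\begin{document}

\title{Brascamp--Lieb inequalities on weighted manifolds:\\ arbitrary boundaries and optimal curvature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolesnikov and Milman proved three dimensional Brascamp--Lieb inequalities on weighted manifolds with convex or mean-convex boundary. We sharpen all three by a single inequality, whose boundary term is found by solving a linear system on the boundary. No convexity is needed. The inequality holds on every smooth domain of a closed manifold with positive generalized Ricci curvature, and linear functions attain equality on every domain of the sphere and of Gauss space. For a completely arbitrary boundary it can fail only in finitely many directions; their number is bounded by an index of the boundary, and this bound is attained. We also determine exactly which tensors $a\,\Ric_g+b\,\nabla^2V+c\,dV\otimes dV$ support a Brascamp--Lieb inequality. This gives the best constant for every generalized dimension, and the best constant for Borell's heavy-tailed convex measures in the entire range.
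\end{abstract}

\section{Introduction}

Let $(M,g,\mu)$ be a \emph{weighted manifold}: $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$, with boundary $\Sigma$ and outer unit normal $\nu$, and $\mu=e^{-V}\vol_M$. All of these data are assumed smooth. We write $L=\Delta-\scalar{\nabla V,\nabla}$ for the weighted Laplacian. The boundary carries the measure $\mu_\Sigma=e^{-V}\vol_\Sigma$, with its weighted divergence $\mathrm{div}_\Sigma$ and weighted Laplacian $L_\Sigma$. Its second fundamental form is $\II(X,Y)=\scalar{\nabla_X\nu,Y}$, and $H_g=\mathrm{tr}\,\II$ and $H_\mu=H_g-V_\nu$ are its ordinary and generalized mean curvatures. The Bakry--\'Emery tensor is
\[
\Ric_{\mu,N}=\Ric_g+\nabla^2V-\frac{1}{N-n}\,dV\otimes dV ,
\]
where $N=n$ is allowed only for constant $V$, and $N=\infty$ is understood as a limit. We set
\[
\Var_\mu(f)=\min_{C\in\Real}\int_M(f-C)^2d\mu,\qquad \I(f)=\int_M\scalar{\Ric_{\mu,N}^{-1}\nabla f,\nabla f}\,d\mu .
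\]

Extending the inequality of Brascamp and Lieb \cite{BL}, Kolesnikov and Milman \cite[Theorem 1.2]{KM} proved that if $\Ric_{\mu,N}>0$ and $1/N\in(-\infty,1/n]$, then for $f\in C^1(M)$:
\begin{align}
\tfrac{N}{N-1}\Var_\mu(f)&\le\I(f) &&\text{if }\II\ge0, \tag{KM1}\\
\tfrac{N}{N-1}\int_Mf^2d\mu&\le\I(f) &&\text{if }H_\mu\ge0,\ \Sigma\neq\emptyset,\ f|_\Sigma=0, \tag{KM2}\\
\tfrac{N}{N-1}\Var_\mu(f)&\le\I(f)+\min_{C\in\Real}\int_\Sigma\frac{(f-C)^2}{H_\mu}\,d\mu_\Sigma &&\text{if }H_\mu>0. \tag{KM3}
\end{align}
The boundary term in (KM3) does not disappear as the boundary becomes convex, and none of these statements applies to a boundary that is neither convex nor mean-convex. We show that all three are consequences of one inequality, which needs no sign condition.

The boundary enters through the quadratic form in Reilly's formula,
\begin{equation}\label{eq:Q}
Q(v,w)=\int_\Sigma\Big(H_\mu w^2+\II(\nabla v,\nabla v)-2\scalar{\nabla v,\nabla w}\Big)d\mu_\Sigma .
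\end{equation}
Gradients of functions on $\Sigma$ are always tangential. Let $\HH\subset H^1(\Sigma)$ consist of the functions with mean zero on each component of $\Sigma$. Fix an orthogonal eigenbasis of $-L_\Sigma$ in $\HH$, ordered by eigenvalue, and let $E_k$ be the span of its first $k$ elements. If $n_k(Q)$ is the number of negative eigenvalues of $Q$ on the $2k$-dimensional space $E_k\times E_k$, we define the \emph{index} of the boundary by
\[
\iota=\liminf_{k\to\infty}\big(n_k(Q)-k\big).
\]
We call $(v,w)\in\HH\times H^1(\Sigma)$ a \emph{boundary pair} for $f\in C^1(M)$ if, in the weak sense,
\begin{equation}\label{eq:system}
\begin{gathered}
L_\Sigma w=\mathrm{div}_\Sigma(\II\,\nabla v),\qquad H_\mu w+L_\Sigma v-f\ \text{ is locally constant on }\Sigma,\\
\int_\Sigma w\,d\mu_\Sigma=\tfrac{N}{N-1}\int_Mf\,d\mu .
\end{gathered}
\end{equation}
The integrals of $w$ over the components of $\Sigma$ are its \emph{fluxes}. Finally, for $\kappa\in\Real$ put
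\[
\EE_\kappa(w)=\int_\Sigma\big(|\nabla w|^2+\kappa H_\mu w^2\big)\,d\mu_\Sigma .
\]
Our main result, proved in Section \ref{sec:main}, is the following.

\begin{thm}[Dimensional Brascamp--Lieb with Arbitrary Boundary]\label{thm:main}
Let $\Sigma\ne\emptyset$ and $\Ric_{\mu,N}>0$ with $1/N\in(-\infty,1/n]$. On the linear space of triples $(f,v,w)$, where $(v,w)$ is a boundary pair for $f\in C^1(M)$, consider the inequality
\begin{equation}\label{eq:main}
\frac{N}{N-1}\int_Mf^2d\mu\le\I(f)+2\int_\Sigma fw\,d\mu_\Sigma-Q(v,w).
\end{equation}
\begin{enumerate}
\item (Arbitrary boundary) One always has $0\le\iota<\infty$, and \eqref{eq:main} holds on a subspace of codimension at most $\iota$.
\item (Spectral condition on the boundary) Suppose that for some $\kappa\ge0$ we have $\II\ge-\kappa g$ and $\EE_\kappa>0$ on $\HH\setminus\{0\}$. This includes all convex and all generalized mean-convex boundaries. Then $\iota=0$, so \eqref{eq:main} holds for all triples. Moreover, every $f$ has a unique boundary pair for each choice of fluxes with the sum prescribed in \eqref{eq:system}.
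\item (Arbitrary domain) The conclusions of (2) also hold whenever $M$ is a domain in the interior of an $n$-dimensional weighted manifold $\widetilde M$ with convex or empty boundary, on which $\Ric_{\mu,N}>0$.
\end{enumerate}
\end{thm}

When $f$ has mean zero and the fluxes vanish, \eqref{eq:main} reads
\[
\frac N{N-1}\Var_\mu(f)\le\I(f)+\int_\Sigma fw\,d\mu_\Sigma ,
\]
and the last term depends only on $f|_\Sigma$ and the geometry of $\Sigma$. Linear functions attain equality in \eqref{eq:main} on \emph{every} smooth domain of the sphere and of Gauss space. The loss of $\iota$ dimensions in Case (1) does occur. Both facts are shown in Subsection \ref{subsec:sharp}. Estimating the boundary term gives explicit inequalities.

\begin{cor}[Explicit Boundary Terms]\label{cor:explicit}
In the setting of Theorem \ref{thm:main}, let $\II\ge-\kappa g$ with $\kappa\in\Real$. Assume that $\EE_\kappa>0$ on $\HH\setminus\{0\}$, which is automatic if $\kappa\le0$ or $H_\mu\ge0$. Let $f\in C^1(M)$.
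\begin{enumerate}
\item (Neumann inequality)
\[
\frac N{N-1}\Var_\mu(f)\le\I(f)+\kappa\sup_{0\ne w\in\HH}\frac{\big(\int_\Sigma fw\,d\mu_\Sigma\big)^2}{\EE_\kappa(w)} .
\]
\item (Dirichlet inequality) If $\kappa>0$, $f|_\Sigma=0$, and $\EE_\kappa(w)\ge\lambda\int_\Sigma w^2d\mu_\Sigma$ on $H^1(\Sigma)$ for some $\lambda\ge0$, then
\[
\frac N{N-1}\int_Mf^2d\mu+\frac{\lambda}{\kappa\,\mu_\Sigma(\Sigma)}\Big(\frac N{N-1}\int_Mf\,d\mu\Big)^2\le\I(f).
\]
\end{enumerate}
\end{cor}

For example, let $\lambda_1$ be the first positive eigenvalue of $-L_\Sigma$. If $\II\ge-\kappa g$ and $H_\mu\ge-\eta$, with $\kappa\ge0$ and $\kappa\eta<\lambda_1$, then
\begin{equation}\label{eq:simple}
\frac N{N-1}\Var_\mu(f)\le\I(f)+\frac{\kappa}{\lambda_1-\kappa\eta}\Var_{\mu_\Sigma}(f).
\end{equation}

Our second result concerns the interior. For real $a,b,c$ set
\[
A=a\,\Ric_g+b\,\nabla^2V+c\,dV\otimes dV ,
\]
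and call the triple $(a,b,c)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
0<a\le\frac n{n-1},\qquad c\le b(1-b),\qquad (a+b-2ab)^2\le4a\Big(\frac n{n-1}-a\Big)(b-b^2-c).
\end{equation}
The tensors $\frac N{N-1}\Ric_{\mu,N}$ form one curve on the boundary of this three-dimensional region. Theorem \ref{thm:main} holds throughout the region (Theorem \ref{thm:general}), and the region cannot be enlarged.

\begin{thm}[Classification of Brascamp--Lieb Tensors]\label{thm:class}
Fix $n\ge2$ and $(a,b,c)$ with $(a,b)\ne(0,0)$. Consider the following assertions about all $n$-dimensional weighted manifolds on which $A>0$.
\begin{enumerate}
\item[(N)] If $\II\ge0$, then $\Var_\mu(f)\le\int_M\scalar{A^{-1}\nabla f,\nabla f}\,d\mu$ for all $f\in C^1(M)$.
\item[(D)] If $\Sigma\neq\emptyset$ and $aH_g-bV_\nu\ge0$, then $\int_Mf^2d\mu\le\int_M\scalar{A^{-1}\nabla f,\nabla f}\,d\mu$ for all $f\in C^1(M)$ vanishing on $\Sigma$.
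\end{enumerate}
Then (N) holds if and only if $(a,b,c)$ is admissible. Admissibility also implies (D), and is equivalent to (D) when $n\ge3$ and $a>0$.
\end{thm}

\begin{cor}[Best Constants]\label{cor:constants}
\begin{enumerate}
\item For every $N\in(-\infty,0)\cup(n,\infty]$, the constant $\frac N{N-1}$ is best possible in (KM1), and for $n\ge3$ also in (KM2) and (KM3). For $N\in[0,n)$, (KM1) holds with no positive constant.
\item Let $\Ric_g\ge0$, $\II\ge0$ and $\mu=\varphi^{-\beta}\vol_M$, where $\varphi>0$, $\nabla^2\varphi>0$ and $\beta>n$. Then
\[
\min\{\beta-1,\;n(\beta-n)\}\,\Var_\mu(f)\le\int_M\varphi\,\scalar{(\nabla^2\varphi)^{-1}\nabla f,\nabla f}\,d\mu .
\]
For every $\beta>n$ this constant is best possible, even among convex bodies in $\Real^n$.
\end{enumerate}
\end{cor}

In part (2), the constant $\beta-1$ in the range $\beta\ge n+1$ is due to Nguyen \cite{Ng}. For $n<\beta<n+1$, (KM1) gives only the smaller constant $\frac{\beta(\beta-n)}{\beta-n+1}$, and the sharp value $n(\beta-n)$ appears to be new. Subsection \ref{subsec:known} contains a fuller comparison with earlier work. Theorem \ref{thm:class} and Corollary \ref{cor:constants} are proved in Section \ref{sec:tensors}.

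\section{The Reilly Form and Other Preliminaries}\label{sec:prelim}

\subsection{Notation}

In Sections \ref{sec:prelim} and \ref{sec:main} we fix an admissible triple with $A>0$, and put
\[
\RR=\frac Aa,\qquad\theta=\frac ba,\qquad\bar\mu=e^{-\theta V}\vol_M,\qquad\omega=e^{-(1+\theta)V/2}\vol_M,\qquad\Psi=\frac{d\omega}{d\mu}=\frac{d\bar\mu}{d\omega}.
\]
The corresponding boundary measures are denoted by the same letters, and $L_\omega$ is the weighted Laplacian of $\omega$. From now on $Q$ and $\EE_\kappa$ are formed with $\bar\mu$ and $H_{\bar\mu}=H_g-\theta V_\nu$, while $\HH$ and $E_k$ are defined using $\omega$. We equip $\HH$ with the inner product $(v,w)_\HH=\int_\Sigma\scalar{\nabla v,\nabla w}\,d\bar\mu$; the union of the $E_k$ is dense in $\HH$. The map $\Pi:H^1(\Sigma)\to\HH$ subtracts the mean on each component, so that $Q(v,w)=Q(\Pi v,w)$. We also write
\[
J_f(v,w)=2\int_\Sigma fw\,d\omega-Q(v,w).
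\]

Theorem \ref{thm:main} corresponds to the triple
\begin{equation}\label{eq:KMtriple}
a=b=\frac N{N-1},\qquad c=-\frac a{N-n},
\end{equation}
for which $\RR=\Ric_{\mu,N}$ and $\bar\mu=\omega=\mu$. For $N<0$ and $N>n$ it is admissible, because
\[
\frac n{n-1}-a=\frac{N-n}{(n-1)(N-1)},\qquad b-b^2-c=\frac{a(n-1)}{(N-1)(N-n)},\qquad a+b-2ab=-\frac{2a}{N-1}.
\]
For $N=n$ we normalize $V=0$ and use the admissible triple $\big(\frac n{n-1},\frac n{n+1},\frac n{(n+1)^2}\big)$.

For any triple define
\begin{equation}\label{eq:P}
\begin{aligned}
P(x_0,x_1,x_2)&=x_0^2+(ax_1+bx_2)(2x_0+x_1+x_2)+\tfrac a{n-1}x_1^2-cx_2^2\\
&=(x_0+ax_1+bx_2)^2+a\big(\tfrac n{n-1}-a\big)x_1^2+(a+b-2ab)x_1x_2+(b-b^2-c)x_2^2 .
\end{aligned}
\end{equation}
By the second expression, a triple with $(a,b)\neq(0,0)$ is admissible exactly when $P\ge0$.

\subsection{The Reilly Formula with an Auxiliary Weight}

We use the weighted Reilly formula \cite{Re,MD}, in the form of \cite[Theorem 1.1]{KM}, for the measure $\bar\mu$. It states that for smooth $u$,
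\begin{equation}\label{eq:Reilly}
\int_M(L_{\bar\mu}u)^2d\bar\mu=\int_M\Big(\|\nabla^2u\|^2+(\Ric_g+\theta\nabla^2V)(\nabla u,\nabla u)\Big)d\bar\mu+Q(u|_\Sigma,u_\nu).
\end{equation}
We also use standard elliptic theory. The Neumann problem $L_\omega u=F$, $u_\nu=w$, with $F\in L^2(M)$ and $w\in H^1(\Sigma)$, is solvable when $\int_MF\,d\omega=\int_\Sigma w\,d\omega$. The solution is unique up to a constant, depends continuously on the data in $H^2(M)$, and is smooth if the data are. Let $\mathcal U=\{u\in H^2(M):u_\nu\in H^1(\Sigma)\}$. Approximating the data $(L_\omega u,u_\nu)$ shows that smooth functions are dense in $\mathcal U$ for its natural norm. Hence \eqref{eq:Reilly} holds on $\mathcal U$.

\begin{lem}\label{lem:reilly}
For $u\in\mathcal U$,
\begin{equation}\label{eq:key}
\frac1a\int_M(L_\omega u)^2d\bar\mu\ge\int_M\RR(\nabla u,\nabla u)\,d\bar\mu+Q(u|_\Sigma,u_\nu).
\end{equation}
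If in addition $\Psi L_\omega u=af$ with $f\in C^1(M)$, then
\begin{equation}\label{eq:dual}
a\int_Mf^2d\mu\le\int_M\scalar{\RR^{-1}\nabla f,\nabla f}\,d\mu+J_f(u|_\Sigma,u_\nu).
\end{equation}
\end{lem}

\begin{proof}
Put $x=\Delta u$ and $y=\scalar{\nabla V,\nabla u}$. Then $L_{\bar\mu}u=x-\theta y$ and $L_\omega u=x-\frac{1+\theta}2y$. By \eqref{eq:Reilly} and $\|\nabla^2u\|^2\ge x^2/n$, the left side of \eqref{eq:key} minus the right side is at least the $\bar\mu$-integral of
\[
\frac1a\Big[\big(x-\tfrac{1+\theta}2y\big)^2-a(x-\theta y)^2+\tfrac anx^2-cy^2\Big]
=\frac1a\,P\big(x-\tfrac{1+\theta}2y,\,-\tfrac{n-1}nx,\,y\big)\ge0 .
\]
This proves \eqref{eq:key}.

If $\Psi L_\omega u=af$, then both $\int_MfL_\omega u\,d\omega$ and $\frac1a\int_M(L_\omega u)^2d\bar\mu$ equal $a\int_Mf^2d\mu$. Subtract the second from twice the first, integrate by parts, and use \eqref{eq:key}:
\[
a\int_Mf^2d\mu\le\int_M\Big(-2\scalar{\nabla f,\Psi\nabla u}-\RR(\Psi\nabla u,\Psi\nabla u)\Big)d\mu+J_f(u|_\Sigma,u_\nu).
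\]
The integrand is at most $\scalar{\RR^{-1}\nabla f,\nabla f}$.
\end{proof}

\subsection{The Neumann-to-Dirichlet Operator}

For $w\in\HH$ let $U_w\in\mathcal U$ solve $L_\omega U_w=0$, $(U_w)_\nu=w$, and set $Tw=\Pi(U_w|_\Sigma)$. The trace lies in $H^{3/2}(\Sigma)$, so $T:\HH\to\HH$ is compact. Since
\[
\int_\Sigma w\,Tw\,d\omega=\int_M|\nabla U_w|^2d\omega\ge0,
\]
the operator $\mathrm{Id}+\kappa T$ is injective, and hence invertible, for every $\kappa\ge0$. By \eqref{eq:key},
\begin{equation}\label{eq:neg}
Q(Tw,w)\le-\int_M\RR(\nabla U_w,\nabla U_w)\,d\bar\mu<0\qquad(0\ne w\in\HH).
\end{equation}

\subsection{Counting Negative Directions}

The next lemma converts negativity on a graph, as in \eqref{eq:neg}, into a finite-dimensional count. It applies to $Q$, because $H^1(\Sigma)$ embeds compactly in $L^2(\Sigma)$.

\begin{lem}\label{lem:count}
Let $\widetilde Q(v,w)=S(v,v)-2(v,w)_\HH+K(w,w)$, where $S$ is a bounded and $K$ a compact symmetric bilinear form on $\HH$. Let $G:\HH\to\HH$ be compact and let $Z\subset\HH$ have finite dimension $j\ge0$. If
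\[
\widetilde Q(z+Gw,w)<0\qquad\text{for all }0\ne(z,w)\in Z\times\HH,
\]
then $n_k(\widetilde Q)\ge k+j$ for all large $k$.
\end{lem}

\begin{proof}
For $\zeta=(z,w)\in Z\times\HH$ put $B\zeta=z+Gw$, so that $B$ is compact. Define
\[
q_\eps(\zeta)=\widetilde Q(B\zeta+\eps w,w)=q_0(\zeta)+2\eps\big(S(B\zeta,w)-\|w\|^2\big)+\eps^2S(w,w).
\]
The form $q_0$ is negative definite and weakly sequentially continuous.

We claim that $q_\eps(\zeta)\le-\eps\|\zeta\|^2$ for some $\eps>0$ and all $\zeta$. Otherwise there are $\eps_i\downarrow0$ and unit vectors $\zeta_i=(z_i,w_i)$, converging weakly to some $\zeta$, with $q_{\eps_i}(\zeta_i)>-\eps_i$. Then $q_0(\zeta)\ge0$, so $\zeta=0$. It follows that $z_i\to0$, $B\zeta_i\to0$ and $\|w_i\|\to1$. As $q_0\le0$, we get $q_{\eps_i}(\zeta_i)\le(-2+o(1))\eps_i$, a contradiction.

Fix such an $\eps$, and let $\pi_k$ be the orthogonal projection of $\HH$ onto $E_k$. By compactness $\pi_kB\to B$ in norm. Hence, for large $k$, we have $\widetilde Q(\pi_kB\zeta+\eps w,w)<0$ for all $\zeta\ne0$. The map $\zeta\mapsto(\pi_kB\zeta+\eps w,w)$ therefore sends $Z\times E_k$ injectively onto a subspace of $E_k\times E_k$ on which $\widetilde Q$ is negative definite.
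\end{proof}

\section{Brascamp--Lieb Type Inequalities with a Boundary Term}\label{sec:main}

We prove Theorem \ref{thm:main} for all admissible triples at once. In this generality, $\xi=(v,w)\in\HH\times H^1(\Sigma)$ is a boundary pair for $f$ if
\begin{equation}\label{eq:pair}
\int_\Sigma w\,d\omega=a\int_Mf\,d\mu,\qquad Q\big(\xi;(v',w')\big)=\int_\Sigma fw'\,d\omega\quad\text{for all }(v',w')\in\HH\times\HH .
\end{equation}
Here $Q(\cdot\,;\cdot)$ is the symmetric bilinear form associated with $Q$, and fluxes are computed with $\omega$. For the triple \eqref{eq:KMtriple}, this is the weak form of \eqref{eq:system}. A boundary pair is a critical point of $J_f$ at fixed fluxes:
\begin{equation}\label{eq:critical}
J_f(\xi+\xi')=J_f(\xi)-Q(\xi')\qquad(\xi'\in\HH\times\HH).
\end{equation}

\begin{thm}[General Form of Theorem \ref{thm:main}]\label{thm:general}
Let $(a,b,c)$ be admissible, $\RR>0$ and $\Sigma\neq\emptyset$. On the space of triples $(f,v,w)$ satisfying \eqref{eq:pair}, put
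\[
D(f,v,w)=\int_M\scalar{\RR^{-1}\nabla f,\nabla f}\,d\mu+J_f(v,w)-a\int_Mf^2d\mu .
\]
\begin{enumerate}
\item We have $0\le\iota<\infty$, and $D\ge0$ on a subspace of codimension at most $\iota$.
\item If $\II\ge-\kappa g$ and $\EE_\kappa>0$ on $\HH\setminus\{0\}$ for some $\kappa\ge0$, then $\iota=0$, and every $f\in C^1(M)$ has a unique boundary pair with any prescribed fluxes of sum $a\int_Mf\,d\mu$.
\item The same holds if $M$ is a domain in the interior of an $n$-dimensional weighted manifold $\widetilde M$ with convex or empty boundary, on which $\RR>0$.
\end{enumerate}
\end{thm}

\subsection{Previously Known Particular Cases}\label{subsec:known}

\subsubsection{The Kolesnikov--Milman Inequalities}

Corollary \ref{cor:explicit}(1) with $\kappa=0$ is (KM1). If the boundary is strictly convex, we may take $\kappa<0$, and the boundary term is then negative unless $f|_\Sigma$ is locally constant. If $H_\mu>0$, take any $\kappa>0$ with $\II\ge-\kappa g$. For $0\neq w\in\HH$, Cauchy--Schwarz gives
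\[
\kappa\frac{\big(\int_\Sigma fw\,d\mu_\Sigma\big)^2}{\EE_\kappa(w)}\le\frac{\kappa\int_\Sigma H_\mu w^2d\mu_\Sigma}{\int_\Sigma(|\nabla w|^2+\kappa H_\mu w^2)\,d\mu_\Sigma}\int_\Sigma\frac{(f-C)^2}{H_\mu}\,d\mu_\Sigma .
\]
By the Poincar\'e inequality on $\HH$, the first factor on the right is bounded by a constant smaller than $1$. Thus (KM3) is strictly improved. Corollary \ref{cor:explicit}(2) with $\lambda=0$ contains (KM2), and one may take $\lambda>0$ if $H_\mu>0$.

\subsubsection{Inequalities Involving the Boundary}

The duality argument behind \eqref{eq:dual} is that of \cite{KM}. Inhomogeneous boundary data were used in Reilly's formula by Kolesnikov and Milman \cite{KM2} and by Miao and Wang \cite{MW}, to obtain inequalities on $\Sigma$ itself, such as Colesanti's \cite{Co}. Robin conditions have been used with it for eigenvalue estimates (see \cite{CLW} and the references there). Applying it on both sides of a hypersurface goes back to Choi and Wang \cite{CW}.

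The closest precursor of Theorem \ref{thm:main} is due to Armeniakos and Ulivelli \cite[Theorem 1.1]{AU}. For strictly convex bodies in $\Real^n$ and $N=\infty$, they derive from Pr\'ekopa's theorem an inequality coupling those of Brascamp--Lieb and Colesanti. After adding a suitable constant to $f$, their inequality becomes
\[
\int_Mf^2d\mu\le\I(f)+\int_\Sigma\big(2fw_1-H_\mu w_1^2+\II^{-1}(\nabla w_1,\nabla w_1)\big)d\mu_\Sigma
\quad\text{if }\int_\Sigma w_1\,d\mu_\Sigma=\int_Mf\,d\mu .
\]
This follows from \eqref{eq:main} and \eqref{eq:compare} below. In particular, the gain over (KM1) in that setting is theirs. We are not aware of earlier versions of the boundary term for non-convex boundaries, or of the index.

\subsubsection{Other Curvature Tensors}

Following Bobkov and Ledoux \cite{BoL}, Nguyen \cite{Ng} solved the Poisson equation for a power of the density, and we borrow this device. His inequalities of the form (N) lie on the curve $c=b(1-b)$, and he discusses their Riemannian versions in \cite[Section 6]{Ng}. Related Reilly formulas, for affine connections, are due to Li and Xia \cite{LX}. The description of the whole region \eqref{eq:adm}, and its necessity, appear to be new.

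Sharpness of (KM1) was shown in \cite[Subsection 3.2]{KM} for $N\le-1$ and $N\ge n$. It is stated there that the constant is not sharp for $N<0$ close to $0$. The argument given concerns the weaker spectral-gap estimate. Corollary \ref{cor:constants} shows that (KM1) itself remains sharp.

\subsection{Sharpness of the Boundary Term and of the Index}\label{subsec:sharp}

In this subsection we work in the setting of Theorem \ref{thm:main}.

\paragraph{Equality on every domain.}
If $\nabla^2u=\psi g$, then along any boundary
\[
\nabla u_\nu=\II\,\nabla(u|_\Sigma),\qquad H_\mu u_\nu+L_\Sigma u=Lu-\psi .
\]
Let $f$ be a linear function. On the unit sphere $S^n$, with $N=n$, take $u=-f/(n-1)$. In standard Gauss space, with $N=\infty$, take $u=-f$. In both cases
\[
\nabla^2u=\psi g,\qquad Lu=\tfrac N{N-1}f,\qquad Lu-\psi=f,\qquad\nabla f=-\Ric_{\mu,N}\nabla u .
\]
So on any smooth compact domain, $(\Pi(u|_\Sigma),u_\nu)$ is a boundary pair for $f$, and every step in the proof of Lemma \ref{lem:reilly} is an equality. Hence \eqref{eq:main} is an equality. All these domains are covered by Case (3).

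For a geodesic ball of any radius $r\in(0,\pi)$ in $S^n$, we have $\kappa=-\cot r$, and $\EE_\kappa(w)=(n-1)\int_\Sigma w^2$ on the first eigenspace of $\Sigma$. A linear $f$ vanishing at the center satisfies $f_\nu=-\kappa f$, and so attains equality in Corollary \ref{cor:explicit}(1) as well.

\paragraph{The codimension $\iota$ is attained.}
Let $j\ge1$ be an integer and $j<\Lambda<j+1$. Consider
\[
M=[0,t_*]\times S^1,\qquad g=dt^2+\Lambda^2\cos^2t\,d\phi^2,\qquad V=0,\qquad N=n=2,
\]
so that $\Ric_g=g$. The circle $t=0$ is a geodesic. On the circle $t=t_*$ we have $\II=-\kappa g$ with $\kappa=\tan t_*$, and the eigenvalues are $\lambda_l=l^2/(\Lambda\cos t_*)^2$. In the trigonometric basis $Q$ splits into $2\times2$ blocks, which on that circle are
\[
\begin{pmatrix}-\kappa\lambda_l&-\lambda_l\\-\lambda_l&-\kappa\end{pmatrix}.
\]
Such a block has two negative eigenvalues if $l<\Lambda\sin t_*$, and one otherwise. Each block of the geodesic circle has one. Therefore $\iota=2j$ when $t_*$ is close to $\pi/2$.

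For $1\le l\le j$ put $s=l/\Lambda<1$. On $[0,\pi/2)\times S^1$, the functions $\cos^st\,\cos l\phi$ and $\cos^st\,\sin l\phi$ are Neumann eigenfunctions of $-\Delta$ with eigenvalue $s(s+1)<2$. Cutting them off in $t$ near $\pi/2$ changes them arbitrarily little in $H^1$. For $t_*$ close to $\pi/2$ we obtain a $2j$-dimensional space of functions that vanish near $t=t_*$, have mean zero on every circle, and satisfy $\I(f)<2\int_Mf^2$ when $f\neq0$. They have boundary pairs with $w=0$, $v=0$ on $\{t=t_*\}$, and $L_\Sigma v=f$ on $\{t=0\}$. For these pairs $J_f=0$. So \eqref{eq:main} fails on a space of dimension $\iota$.

Now reflect these functions to the band $|t|\le t_*$, with $\Lambda>1$ close to $1$. The band satisfies $\kappa\eta=\tan^2t_*<\Lambda^2\lambda_1$, and the functions vanish near its boundary. Hence the condition $\kappa\eta<\lambda_1$ in \eqref{eq:simple} cannot be relaxed to $\kappa\eta<(1+\eps)\lambda_1$, whatever boundary term is used, provided that it vanishes when $f|_\Sigma=0$.

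\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:explicit}}

We will use the following observation. If $\II\ge-\kappa g$ with $\kappa\neq0$, then
\begin{equation}\label{eq:robin}
Q(v,w)\ge\frac1\kappa\,\EE_\kappa(w)\qquad\text{whenever either }\kappa<0,\ \text{ or }\kappa>0\text{ and }\nabla w=-\kappa\nabla v .
\end{equation}
Indeed, $\II(\nabla v,\nabla v)-2\scalar{\nabla v,\nabla w}\ge\frac1\kappa|\nabla w|^2-\frac1\kappa|\nabla w+\kappa\nabla v|^2$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) Lemma \ref{lem:count} with $Z=\{0\}$, together with \eqref{eq:neg}, gives $\iota\ge0$. Choose $\kappa>0$ with $\II\ge-\kappa g$. The form $\EE_\kappa$ is a compact perturbation of $\|\cdot\|_\HH^2$, so it has finite Morse index $d$ on $\HH$. By \eqref{eq:robin}, $Q(-w/\kappa,w)\ge0$ for $w$ in a subspace of $E_k$ of dimension at least $k-d$. Thus $n_k(Q)\le k+d$ and $\iota\le d$.

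Let $\xi=(v,w)$ be a boundary pair for $f$. The first condition in \eqref{eq:pair} allows us to solve
\[
\Psi L_\omega u=af,\qquad u_\nu=w,\qquad u\in\mathcal U .
\]
Put $z=\Pi(u|_\Sigma)-v$; this depends linearly on $(f,v,w)$. For each $w'\in\HH$, the function $u+U_{w'}$ solves the same equation in $M$. Its boundary data are $\xi+(z+Tw',w')$, up to a locally constant function in the first entry. Applying \eqref{eq:dual} to it and using \eqref{eq:critical}, we obtain
\begin{equation}\label{eq:DQ}
D(f,v,w)\ge Q(z+Tw',w')\qquad\text{for every }w'\in\HH .
\end{equation}

Suppose that $D$ is negative definite on a $j$-dimensional space $\mathcal F$ of triples. The map $(f,v,w)\mapsto z$ is injective on $\mathcal F$, since $z=0$ gives $D\ge0$ by \eqref{eq:DQ} with $w'=0$. Let $Z$ be its image. Then $Q(z+Tw',w')<0$ for all nonzero $(z,w')\in Z\times\HH$: use \eqref{eq:DQ} if $z\ne0$, and \eqref{eq:neg} if $z=0$. Lemma \ref{lem:count} yields $j\le\iota$. If $\mathcal F$ has maximal dimension, then $D\ge0$ on its $D$-orthogonal complement, which has codimension $j$.

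\medskip
(2) and (3). Fix $h\in C^\infty(\Sigma)$, and set
\[
\ell(w)=\int_\Sigma hw\,d\omega,\qquad Q_\delta(v,w)=Q(v,w)-\delta\,\ell(w)^2 .
\]
We claim that in both cases, for all sufficiently small $\delta\ge0$,
\begin{equation}\label{eq:stable}
n_k(Q_\delta)\le k\qquad\text{for all large }k .
\end{equation}

In Case (2) with $\kappa=0$, we have $Q_\delta\ge0$ on $E_k\times\{0\}$. If $\kappa>0$, then $\EE_\kappa$ is coercive on $\HH$, being positive definite and a compact perturbation of $\|\cdot\|_\HH^2$. By \eqref{eq:robin}, $Q_\delta(-w/\kappa,w)\ge0$ on $\HH$ for small $\delta$. Either way \eqref{eq:stable} follows.

In Case (3), let $M'=\widetilde M\setminus\mathrm{int}\,M$. For $w\in\HH$ solve $L_\omega U'=0$ on $M'$, with $\partial_\nu U'=w$ on $\Sigma$ and zero Neumann data on $\partial\widetilde M$. This is possible on each component of $M'$, because all fluxes of $w$ vanish. The operator $T'w=\Pi(U'|_\Sigma)$ is compact. The outer normal of $M'$ along $\Sigma$ is $-\nu$, so $\Sigma$ contributes $-Q(T'w,w)$ to \eqref{eq:key} on $M'$. The contribution of $\partial\widetilde M$ is non-negative. Consequently
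\[
Q(T'w,w)\ge\int_{M'}\RR(\nabla U',\nabla U')\,d\bar\mu .
\]
Extending $h$ smoothly to $M'$, we have $\ell(w)=-\int_{M'}\scalar{\nabla h,\nabla U'}\,d\omega$. Hence $Q_\delta(T'w,w)>0$ for small $\delta$ and all $w\neq0$. Apply Lemma \ref{lem:count} to $\widetilde Q(v,w)=-Q_\delta(v,-w)$, with $G=-T'$ and $Z=\{0\}$. It shows that $Q_\delta$ has at least $k$ positive eigenvalues on $E_k\times E_k$ for large $k$. This proves \eqref{eq:stable}.

Taking $\delta=0$ gives $\iota=0$. It remains to solve \eqref{eq:pair}. On $\HH\times\HH$, the form $Q$ is represented by a compact perturbation of an invertible operator
\[
\begin{pmatrix}S&-\mathrm{Id}\\-\mathrm{Id}&0\end{pmatrix}.
\]
By the Fredholm alternative, it suffices to show that $Q$ has trivial kernel. Suppose that $\xi=(v,w)\ne0$ lies in the kernel. Then $w\ne0$, since otherwise $v$ would be orthogonal to all of $\HH$. Choose $h$ with $\ell(w)\ne0$, and put $z=v-Tw$. For $t\in\Real$ and $w'\in\HH$,
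\[
(tz+Tw',w')=t\xi+\big(T(w'-tw),\,w'-tw\big).
\]
Therefore, for $\delta>0$,
\[
Q_\delta(tz+Tw',w')=Q\big(T(w'-tw),\,w'-tw\big)-\delta\,\ell(w')^2 .
\]
By \eqref{eq:neg}, this is negative unless $w'=tw$ and $\ell(w')=0$, that is, unless $(t,w')=0$. In particular $z\ne0$. Lemma \ref{lem:count} with $Z=\Real z$ now gives $n_k(Q_\delta)\ge k+1$ for large $k$, contradicting \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
For $\kappa<0$, positivity of $\EE_\kappa$ follows from $0>Q(Tw,w)\ge\EE_\kappa(w)/\kappa$. For $\kappa=0$, and for $\kappa>0$ with $H_\mu\ge0$, it is obvious. Case (2) of Theorem \ref{thm:main} applies, with $0$ in place of $\kappa$ if $\kappa<0$. So it suffices to estimate $J_f(\xi)$ for a boundary pair $\xi=(v,w)$. By \eqref{eq:critical} and \eqref{eq:neg},
\begin{equation}\label{eq:compare}
J_f(\xi)\le J_f(v_1,w_1)\qquad\text{for }(v_1,w_1)=\xi+(Tw',w'),\quad w'\in\HH .
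\end{equation}
Here $w_1$ may be any function with the same fluxes as $w$. Alternatively, if $\kappa>0$, we may solve $(\mathrm{Id}+\kappa T)w'=-\Pi(w+\kappa v)$, which arranges that $\nabla w_1=-\kappa\nabla v_1$. With this choice if $\kappa>0$, and with any choice if $\kappa<0$, \eqref{eq:robin} gives
\begin{equation}\label{eq:Jbound}
J_f(\xi)\le2\int_\Sigma fw_1\,d\mu_\Sigma-\frac1\kappa\,\EE_\kappa(w_1).
\end{equation}

For part (1), we may assume that $\int_Mf\,d\mu=0$ and take zero fluxes, so that $w_1\in\HH$. If $\kappa>0$, bound the right side of \eqref{eq:Jbound} by its supremum over $\HH$. If $\kappa<0$, take its infimum over $\HH$. In both cases the result is the asserted boundary term. If $\kappa=0$, take $w_1=0$ in \eqref{eq:compare} to get $J_f(\xi)\le0$.

For part (2), \eqref{eq:Jbound} gives $J_f(\xi)\le-\frac\lambda\kappa\int_\Sigma w_1^2\,d\mu_\Sigma$. Now apply Cauchy--Schwarz, using $\int_\Sigma w_1\,d\mu_\Sigma=\frac N{N-1}\int_Mf\,d\mu$.
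\end{proof}

\section{Classification of Brascamp--Lieb Tensors}\label{sec:tensors}

The counterexamples below realize a one-dimensional Hardy inequality on a thin manifold. The use of thin manifolds to emulate one-dimensional models follows \cite{Mi} and \cite[Subsection 3.2]{KM}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Sufficiency.} Let the triple be admissible. For (N), assume that $\int_Mf\,d\mu=0$, and apply \eqref{eq:dual} to the solution with $u_\nu=0$. Then $J_f=-\int_\Sigma\II(\nabla u,\nabla u)\,d\bar\mu\le0$. For (D), apply it to the solution with $u|_\Sigma=0$, which lies in $H^3(M)\subset\mathcal U$. Then $J_f=-\int_\Sigma H_{\bar\mu}u_\nu^2\,d\bar\mu\le0$. Dividing by $a$ gives both assertions.

\medskip
\emph{The one-dimensional model.} Suppose now that the triple is not admissible, and let $m=n-1$. If $n=2$ and $b=0$, we may assume that $c\le0$. Indeed, $(a,0,0)$ is never admissible, and a counterexample for it is also one for $(a,0,c)$ with $c>0$.

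The form $P$ takes a negative value. By continuity and homogeneity, it does so at a point with $2x_0+x_1+x_2=1$. Write this point as $(\gamma/2,-mp,q)$, so that $\gamma=mp-q+1$. By \eqref{eq:P}, negativity of $P$ there means that
\begin{equation}\label{eq:hardy}
\frac{\gamma^2}4<\alpha:=-amp(p-1)-bq+cq^2 .
\end{equation}
For $f(t)=t^{-\gamma/2}\phi(\log t)$ with $\phi\in C_c^\infty(\Real)$,
\[
\int_0^\infty f^2t^{\gamma-1}dt=\int_\Real\phi^2,\qquad\int_0^\infty t^2f'^2\,t^{\gamma-1}dt=\int_\Real\Big(\phi'^2+\frac{\gamma^2}4\phi^2\Big).
\]
Take for $\phi$ a suitable linear combination of two disjoint translates of a very wide bump. We obtain $f$, supported in the interior of a compact interval $I=[t_0,t_1]\subset(0,\infty)$, with
\begin{equation}\label{eq:violate}
\int f\,t^{\gamma-1}dt=0,\qquad\int\frac{t^2}\alpha f'^2\,t^{\gamma-1}dt<\int f^2t^{\gamma-1}dt .
\end{equation}

\medskip
\emph{Failure of (N).} Let $F$ be an $m$-dimensional space form of curvature $K_F$, and let $\rho$ be the distance from a point $o\in F$. Near the axis $(0,\infty)\times\{o\}$ define
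\[
g=dt^2+r(t)^2g_F,\qquad r(t)=t^p,\qquad V=q\log t+\tfrac12bK\rho^2 .
\]
On the axis, the tensor $A$ is diagonal, and for a unit vector $e\perp\partial_t$,
\[
A(\partial_t,\partial_t)=\frac\alpha{t^2},\qquad
A(e,e)=\frac{(n-2)aK_F+b^2K}{r^2}-a\frac{r''}r-a(n-2)\frac{r'^2}{r^2}+\frac{bq\,r'}{tr}.
\]
Fix a compact interval $I'\subset(0,\infty)$ containing $I$ in its interior. Taking $K_F=aK$ with $K$ large makes $A$ positive on $I'\times\{o\}$, unless $n=2$ and $b=0$. In that case $A(e,e)=(\alpha-cq^2)/t^2$ is already positive.

Let $\tau=\int r^{-2}dt$. Choose a smooth convex function $\chi(\tau)\ge0$ that vanishes for $t\in I$ and exceeds $1$ at both ends of $I'$. Put
\[
\Phi=\eps^{-2}\rho^2+\chi(\tau),\qquad M_\eps=\{t\in I',\ \Phi\le1\}.
\]
For small $\eps$, this is a compact connected domain with smooth boundary, on which $A>0$.

To check convexity, parametrize a geodesic $(t,y)$ by $d\sigma=ds/r^2$, where $s$ is arclength, and let dots denote $\sigma$-derivatives. The geodesic equations of a warped product say that $y(\sigma)$ is a geodesic of $F$ and that $\ddot\tau=(r'/r)|\dot y|_F^2$. Since $\nabla^2\rho^2\ge g_F$ near $o$,
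\[
\ddot\Phi\ge\eps^{-2}|\dot y|_F^2+\chi''\dot\tau^2+\chi'\,\frac{r'}r\,|\dot y|_F^2\ge0
\]
for small $\eps$. Applied to geodesics tangent to $\partial M_\eps$, this gives $\II\ge0$.

Over $I$, the domain is $I\times\{\rho\le\eps\}$, and $\mu$ is the product of $t^{\gamma-1}dt$ with a measure on the fiber. Thus $f(t)$ has $\mu$-mean zero. As $\eps\to0$, the function $\scalar{A^{-1}\nabla f,\nabla f}$ approaches $t^2f'^2/\alpha$ uniformly. By \eqref{eq:violate}, (N) fails for small $\eps$.

\medskip
\emph{Failure of (D) when $n\ge3$ and $a>0$.} Since \eqref{eq:hardy} is an open condition on $(p,q)$, we may assume that $amp-bq\ne0$. On $I\times S^m$ take
\[
g=dt^2+\eps^2r^2g_{S^m},\qquad r=t^p,\qquad V=q\log t .
\]
For a slice with normal $\partial_t$ we have $aH_g-bV_\nu=(amp-bq)/t$. So one of the two ends satisfies the boundary condition in (D) strictly. We close up the other end, say $t=t_1$; the argument at $t_0$ is the same.

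Extend $\alpha/t^2$ beyond $t_1$ to a smooth positive function $\psi$ that is eventually constant. Extend $V$ smoothly so that it is constant for $t\ge t_1+\delta$, with $V'=O(1)$ and $V''=O(1/\delta)$. Extend $r$ by solving
\[
-am\,\frac{r''}r+bV''+cV'^2=\psi ,
\]
which says that $A(\partial_t,\partial_t)=\psi$. For small $\delta$, the function $r$ changes by $O(\delta)$ on $[t_1,t_1+\delta]$, and so stays positive there. Afterwards $r''=-\psi r/(am)$, so $r$ is strictly concave until it reaches zero, in finite time. The tensor $A$ is diagonal, and
\[
A(e,e)=a(n-2)\frac{1-\eps^2r'^2}{\eps^2r^2}-a\frac{r''}r+bV'\frac{r'}r
\]
is positive everywhere for small $\eps$. Near the conical tip $V$ is constant. There we replace $\eps r$ by a strictly concave profile that closes up smoothly as a spherical cap, which keeps the sectional curvature positive. On the resulting manifold $A>0$, and $f$ has mean zero, vanishes near the boundary, and violates (D) by \eqref{eq:violate}.
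\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:constants}]
(1) A constant $C>0$ in (KM1) corresponds to the triple $(C,C,-\frac C{N-n})$. For finite $N$, the last condition in \eqref{eq:adm} simplifies to
\[
\frac{N-C(N-1)}{N-n}\ge0 .
\]
For $N<0$ or $N>n$ this says that $C\le\frac N{N-1}$. For $0\le N\le1$ it is impossible. For $1<N<n$ it forces $C\ge\frac N{N-1}>\frac n{n-1}$, which violates the first condition. For $N=\infty$, the second condition gives $C\le1$. The counterexample to (D) above has $H_\mu>0$, and its test function has mean zero and vanishes on $\Sigma$. It therefore applies to both (KM2) and (KM3).

(2) For $V=\beta\log\varphi$ and $c=b/\beta$ we have $A=a\,\Ric_g+b\beta\,\nabla^2\varphi/\varphi$. It therefore suffices to find an admissible triple of this form with $b\beta=\min\{\beta-1,n(\beta-n)\}$. For $\beta\ge n+1$, take $a=\frac{\beta-1}{\beta-2}$ and $b=\frac{\beta-1}\beta$. Then $a\le\frac n{n-1}$, $c=b(1-b)$ and $a+b=2ab$. For $\delta=\beta-n\in(0,1)$, take $a=\frac{n\delta}{n-\delta}$ and $b=\frac{n\delta}\beta$. Then
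\[
\frac n{n-1}-a=\frac{n^2(1-\delta)}{(n-1)(n-\delta)},\qquad b-b^2-c=\frac{n(n-1)\delta(1-\delta)}{\beta^2},\qquad a+b-2ab=\frac{2n^2\delta(1-\delta)}{(n-\delta)\beta},
\]
so \eqref{eq:adm} holds, with equality in its last condition.

For optimality, let $b>0$ and $c=b/\beta$. Use the counterexample to (N), either with $p=0$ and $F=\Real^m$, or with $p=1$ and $F$ the unit sphere. In both cases the metric is Euclidean, and $A$ is made positive by taking $K$ large. The domain $M_\eps\subset\Real^n$ is connected and locally convex, hence convex. Put $d=1+mp\in\{1,n\}$. Condition \eqref{eq:hardy} becomes
\[
\tfrac14(d-q)^2+bq-\tfrac b\beta\,q^2<0 .
\]
By the discriminant, this has a solution $q$ exactly when $b\beta>d(\beta-d)$. Taking $d=1$ and $d=n$ completes the proof.
\end{proof}

\begin{rem}
We have not determined whether admissibility is necessary for (D) when $n=2$. The examples attaining the codimension $\iota$ are two-dimensional, and we do not claim that $\iota=0$ is necessary for \eqref{eq:main} on each individual manifold.
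\end{rem}

\end{document}
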